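\documentclass[12pt,a4paper]{article}
\usepackage[margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\rmD}{\mathrm D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\calA}{\mathcal A}
\newcommand{\calE}{\mathcal E}
\newcommand{\calL}{\mathcal L}
\newcommand{\calP}{\mathcal P}
\newcommand{\calR}{\mathcal R}
\newcommand{\calS}{\mathcal S}
\newcommand{\calW}{\mathcal W}
\newcommand{\olR}{\overline{\mathcal R}}
\newcommand{\mfD}{\mathfrak D}
\newcommand{\frakB}{\mathfrak B}
\newcommand{\scrB}{\mathscr B}
\newcommand{\sfC}{\mathsf C}
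\newcommand{\eff}{\mathrm{eff}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\fast}{\mathrm{fast}}
\newcommand{\slow}{\mathrm{slow}}
\newcommand{\STEP}[1]{\smallskip\noindent{\itshape #1}}

\begin{document}

\title{Closed loops instead of saddle points:\\
EDP-convergence for all slow-fast reaction networks with detailed balance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mielke reduced slow-fast gradient systems to effective gradient systems under
the hypothesis that a so-called B-function has global saddle points. He
suggested that the reduction extends to all mass-action networks with detailed
balance. We remove the saddle-point hypothesis and answer this question. For any
number of species and reactions, we prove that the dissipation functionals
$\Gamma$-converge, on positive absolutely continuous curves, to that of an
effective gradient system. Its B-function is a Ma\~n\'e critical value of the
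fast subsystem. No stability, coercivity, or boundedness assumption is made. The
limit agrees with Mielke's formula if no complex contains more than one fast
molecule. A network with four species shows that the formula fails in general,
even if the non-equilibrium steady state is unique. The main tool is an estimate
for the total reaction flux along extremals that is uniform in all
concentrations and rates.
\end{abstract}

\section{Introduction}

\subsection{Slow-fast gradient systems}

A gradient system (GS) $(X,\calE,\calR)$ consists of a state space, an energy,
and a dissipation potential. The latter means that $\calR(u,\cdot)\geq0$ is
convex and lower semicontinuous (lsc) with $\calR(u,0)=0$. With the Legendre
transform $\calR^*(u,\cdot)$, the evolution is
$\dot u\in\partial_\xi\calR^*(u,-\rmD\calE(u))$. By the \emph{energy-dissipation
principle} (EDP) this is equivalent to
\[
\calE(u(T))+\mfD(u)\leq\calE(u(0)),\quad\text{where }
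\mfD(u)=\int_0^T\!\big(\calR(u,\dot u)+\calR^*(u,-\rmD\calE(u))\big)\dd t .
\]
A family of GS \emph{EDP-converges} if the energies and the functionals $\mfD$
$\Gamma$-converge to those of another GS, see \cite{LMPR17,MMP21}.

Following \cite{Mie23}, we study states $u=(U,w)\in X_\slow\times X_\fast$ and
the scaling
\[
\calE_\eps(U,w)=E(U)+\eps\,e(w),\qquad
\calR_\eps^*(U,w;\Xi,\eta)=\olR^*(U,w;\Xi,\eta/\eps).
\]
We define the slope, the Lagrangian, and the \emph{B-function} by
\[
\calS(U,w)=\olR^*(U,w;-\rmD E(U),-\rmD e(w)),\qquad
\calL=\olR+\calS,\qquad \frakB=\olR^*-\calS .
\]
Then $\calL$ and $\frakB$ are Legendre transforms of each other, and
$\mfD_\eps(U,w)=\int_0^T\calL(U,w;\dot U,\eps\dot w)\dd t$. On the time scale
$s=t/\eps$ the variable $U$ is frozen, and $w$ solves the \emph{fast system}
\begin{equation}\label{eq:fast}
w'=\rmD_\zeta\olR^*(U,w;-\rmD E(U),-\rmD e(w)).
\end{equation}
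We call its steady states non-equilibrium steady states (NESS), without
excluding equilibria.

\subsection{Reduction via saddle points}

In \cite{Mie23} the fast variable is eliminated by the formula
\begin{equation}\label{eq:Bred}
\scrB_\red(U,\Xi)=\sup_w\inf_\zeta\frakB(U,w;\Xi,\zeta).
\end{equation}
A function $\scrB$ has \emph{BER structure} if
$\scrB(U,\Xi)=\mathsf R^*(U,\Xi)-\mathsf R^*(U,-\rmD E(U))$ for a dissipation
potential $\mathsf R$. The main theorem of \cite[Sec.~2.5 and 3.1]{Mie23} shows
that $\scrB_\red$ has BER structure if, for every $U$, the function
$\frakB(U,\cdot\,;-\rmD E(U),\cdot)$ has a \emph{null-saddle}, that is, a global
saddle point with value $0$. The passage from $\mfD_\eps$ to $\scrB_\red$ is
formal there, and it assumes that $w_\eps$ converges. After treating one network
with two reactions, \cite[Sec.~4.2]{Mie23} suggests that the theory extends to
all mass-action networks with detailed balance, and asks how the limiting
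reaction coefficients depend on the original ones.

A null-saddle is a strong requirement. It provides a global Lyapunov function
for \eqref{eq:fast}, see Remark \ref{rm:saddle}. However, for frozen $U$ the
fast species form an open chemical system, which may be multistable or may
oscillate.

\subsection{Reduction via closed loops}

We replace the constant states $w$ in \eqref{eq:Bred} by closed loops and set
\begin{equation}\label{eq:Beff}
\scrB_\eff(U,\Xi)=\sup\Big\{\frac1\tau\int_0^\tau\!\big(\langle\Xi,Z'\rangle
-\calL(U,w;Z',w')\big)\dd s\ \Big|\ \tau>0,\ w(\tau)=w(0)\Big\}.
\end{equation}
Section \ref{se:BER} shows that no saddle points are needed for the BER
structure. For $\scrB_\red$ one NESS suffices, and for $\scrB_\eff$ one NESS or
one periodic orbit suffices.

Our main result is Theorem \ref{th:main}. It states that \emph{every} slow-fast
mass-action network with detailed balance EDP-converges, and that the limit is
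the GS with B-function $\scrB_\eff$. We do not assume that $w_\eps$ converges or
stays bounded, but only that its share $\eps e(w_\eps)$ of the energy tends to
$0$ in measure. Corollary \ref{co:sol} gives the convergence of solutions along
subsequences.

Section \ref{se:Exa} compares the two reductions. We have
$\scrB_\eff=\scrB_\red$ if each complex contains at most one fast molecule. For
a network with four species and a unique NESS, however, $\scrB_\eff\neq\scrB_\red$,
and the solutions do not converge to those of the equation reduced via the NESS.
Thus the extension suggested in \cite{Mie23} is true with \eqref{eq:Beff} and
false with \eqref{eq:Bred}. We also show that the limit need not be of cosh type,
so in general there are no limiting reaction coefficients.

\subsection{Related work and method}

EDP-limits with fast reactions that reach equilibrium were obtained in
\cite{MiS20,MPS21}, see \cite{GaS24} for the associated action functionals.
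Species of low concentration were treated for linear networks in
\cite{LMPR17,PeR20}. For recent related limits of diffusion problems we refer to
\cite{FrM26,HPS26}. We are not aware of a previous EDP-limit for general
nonlinear networks in the present scaling.

Formulas like \eqref{eq:Beff} are classical. They define Mather's
$\alpha$-function and Ma\~n\'e's critical value \cite{Mat91,CIPP98}, and they
appear in singularly perturbed control problems \cite{Gai92,AlB03}. In the
theory of current fluctuations it is known that periodic paths can beat
stationary ones \cite{BDGJL15}, see also \cite{LCFE19} for chemical networks.
The usual averaging proofs need compactness of the fast variable, or a
continuity of $\calL$ in $U$ that is uniform in $w$. Both fail for general
networks. The slope may vanish on unbounded sets, and a reaction close to
equilibrium may have an arbitrarily large rate at no cost. A small change of $U$
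then changes $\calL$ by an uncontrolled amount.

We overcome this in Section \ref{se:Freeze}, where we freeze $U$ by a homotopy
of minimization problems. The homotopy is controlled by a flux estimate, which
rests on a family of polytopes constructed in Appendix \ref{se:Poly}. That
construction is modeled on the affine approximation lemma and the trapping
regions in OpenAI's proof of the permanence conjecture \cite{OAI26a,OAI26b},
which has an antecedent in Craciun's toric differential inclusions \cite{Cra15}.
We need, and prove, a quadratic version with Lipschitz dependence on the weights.

\section{BER structure without saddle points}\label{se:BER}

In this section $X_\slow$ and $X_\fast$ are reflexive Banach spaces, and $w$
ranges over a nonempty set $\calW\subset X_\fast$. The energies are
$\mathrm C^1$, and $\olR^*$ is finite, continuous, and differentiable in
$(\Xi,\zeta)$.

\begin{definition}[Loops]
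A \emph{loop} is an absolutely continuous curve
$(Z,w):[0,\tau]\to X_\slow\times\calW$ with $w(\tau)=w(0)$. Its mean velocity
and its mean action at $U$ are
\[
V=\frac{Z(\tau)-Z(0)}\tau\quad\text{and}\quad
\calA(U)=\frac1\tau\int_0^\tau\calL(U,w;Z',w')\dd s .
\]
\end{definition}

Thus $\scrB_\eff(U,\Xi)$ is the supremum of $\langle\Xi,V\rangle-\calA(U)$ over
all loops. A NESS or a periodic orbit of \eqref{eq:fast} defines a loop via
$Z'=\rmD_\Xi\olR^*(U,w;-\rmD E(U),-\rmD e(w))$.

\begin{theorem}[BER structure]\label{th:BER}
(a) We have $\scrB_\red\leq\scrB_\eff\leq\inf_\zeta\sup_w\frakB$.

(b) If \eqref{eq:fast} has a NESS or a periodic orbit in $\calW$ for every $U$,
then $\scrB_\eff$ has BER structure with
\begin{equation}\label{eq:Reff}
\calR_\eff^*(U,\Xi)=\scrB_\eff(U,\Xi)+\inf_{w\in\calW}\calS(U,w).
\end{equation}
The mean velocity of each NESS and of each periodic orbit lies in
$\partial_\Xi\calR^*_\eff(U,-\rmD E(U))$.

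(c) If \eqref{eq:fast} has a NESS in $\calW$ for every $U$, then $\scrB_\red$
has BER structure.
\end{theorem}
\begin{proof}
\STEP{Part (a).} The function $\Xi\mapsto\inf_\zeta\olR^*(u;\Xi,\zeta)$ is convex
and continuous, and its Legendre transform is $\olR(u;\cdot,0)$. Hence
$\scrB_\red$ is the supremum in \eqref{eq:Beff} over loops with constant $w$.
This gives the first inequality. For the second, integrate the Fenchel--Young
inequality
\begin{equation}\label{eq:FY}
\langle\Xi,Z'\rangle+\langle\zeta,w'\rangle-\calL(U,w;Z',w')\leq\frakB(U,w;\Xi,\zeta)
\end{equation}
along a loop, keeping $\zeta$ constant.

\STEP{Part (b).} As a supremum of affine functions, $\scrB_\eff(U,\cdot)$ is
convex and lsc. Constant loops give $\scrB_\eff(U,\Xi)\geq-\inf_w\calS(U,w)$,
and equality holds at $\Xi=0$ because $\calL\geq\calS$. So \eqref{eq:Reff} is a
dual dissipation potential, and it remains to show $\scrB_\eff(U,-\rmD E(U))=0$.
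We use \eqref{eq:FY} with $\Xi=-\rmD E(U)$ and $\zeta=-\rmD e(w(s))$. The
right-hand side vanishes, and $\langle\zeta,w'\rangle$ integrates to $0$. Hence
$\langle\Xi,V\rangle-\calA(U)\leq0$ for all loops. For a NESS or a periodic
orbit we have equality in \eqref{eq:FY}. Such a loop therefore attains the
supremum $0$, and its mean velocity is a subgradient.

\STEP{Part (c).} Repeat part (b), using only loops with constant $w$.
\end{proof}

\begin{remark}[Null-saddles]\label{rm:saddle}
Let $(\bar w,\bar\zeta)$ be a null-saddle. Then $-\rmD e(\bar w)$ minimizes
$\frakB(U,\bar w;-\rmD E(U),\cdot)$, so $\bar w$ is a NESS. Hence part (c)
contains the result of \cite[Sec.~3.1]{Mie23}. Moreover, convexity in $\zeta$
gives, along all solutions of \eqref{eq:fast},
\begin{equation}\label{eq:Lyap}
\frac{\mathrm d}{\mathrm ds}\big(e(w)+\langle\bar\zeta,w\rangle\big)
\leq\frakB(U,w;-\rmD E(U),\bar\zeta)\leq0 .
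\end{equation}
\end{remark}

\section{EDP-convergence for reaction networks}\label{se:EDP}

\subsection{The model and the main result}

We consider $n\geq1$ slow and $m\geq1$ fast species and put $d=n+m$. There are
finitely many reactions $\alpha^r\rightleftharpoons\beta^r$ with complexes
$\alpha^r\neq\beta^r$ in $\mathbb N_0^d$ and coefficients $\kappa_r>0$. We write
$\gamma_r=\beta^r-\alpha^r$. The concentrations are $(U,\eps w)$, and detailed
balance holds at $(U_*,\eps w_*)$, where $u_*=(U_*,w_*)\in\R^d_{>0}$. Products,
quotients, and logarithms of vectors are taken componentwise. With
$\hat u=u/u_*$, the reaction-rate equation is
\begin{equation}\label{eq:RRE}
(\dot U,\eps\dot w)=\sum_r\kappa_r\big(\hat u^{\alpha^r}-\hat u^{\beta^r}\big)\gamma_r .
\end{equation}
As in \cite{Mie23}, we use the cosh-type gradient structure of \cite{MPPR17}:
\begin{gather*}
E(U)+e(w)=\sum_{i=1}^d u_{*,i}\big(\hat u_i\log\hat u_i-\hat u_i+1\big),\qquad
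\olR^*(u;\xi)=\sum_r\sigma_r(u)\,\sfC^*(\gamma_r\cdot\xi),\\
\sigma_r(u)=\kappa_r\hat u^{(\alpha^r+\beta^r)/2},\qquad
\sfC^*(z)=4\cosh(z/2)-4 .
\end{gather*}
Here $E$ collects the slow terms and $e$ the fast terms of the sum. We set
$\mu=(\rmD E,\rmD e)=\log\hat u$. The slope
\[
\calS(u)=\sum_r\sigma_r(u)\,\sfC^*(\gamma_r\cdot\mu)
=2\sum_r\kappa_r\big(\hat u^{\alpha^r/2}-\hat u^{\beta^r/2}\big)^2
\]
extends continuously to $\R^d_{\geq0}$.

Let $G=\operatorname{span}\{\gamma_r\}$, let $G_\fast$ be its projection to
$\R^m$, and let $G_0=\{V\in\R^n\mid(V,0)\in G\}$. For $u>0$ the Lagrangian
$\calL(u;v)$ is finite exactly for $v\in G$, and it is even in $v$. Hence the
stoichiometric class of $w$ is conserved. We fix any $w^\circ\in\R^m_{>0}$ and put
\[
\calW=(w^\circ+G_\fast)\cap\R^m_{>0}.
\]
The functional $\mfD_\eps$ is defined on absolutely continuous curves in
$\R^n_{\geq0}\times\overline\calW$. With $\calR_\eff$ from \eqref{eq:Reff} we set
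\[
\mfD_0(U)=\int_0^T\!\Big(\calR_\eff(U,\dot U)+\calR^*_\eff(U,-\rmD E(U))\Big)\dd t .
\]

\begin{theorem}[EDP-convergence]\label{th:main}
For every network as above, $\scrB_\eff$ has BER structure, and
\begin{equation}\label{eq:Mane}
\scrB_\eff(U,\Xi)=\inf_{\phi\in\mathrm{Lip}_{\mathrm{loc}}(\calW)}\
\operatorname*{ess\,sup}_{w\in\calW}\ \frakB(U,w;\Xi,\rmD\phi(w)).
\end{equation}
For every absolutely continuous $U:[0,T]\to\R^n_{>0}$ the following holds.

(a) If $U_\eps\to U$ and $\eps e(w_\eps)\to0$ in measure on $[0,T]$, then
$\liminf_{\eps\to0}\mfD_\eps(U_\eps,w_\eps)\geq\mfD_0(U)$.

(b) There exist curves with $U_\eps\to U$ and $\eps e(w_\eps)\to0$ uniformly and
$\mfD_\eps(U_\eps,w_\eps)\to\mfD_0(U)$.
\end{theorem}

The condition on $w_\eps$ in (a) says that the energies $\calE_\eps(U_\eps,w_\eps)$
converge to $E(U)$ in measure. It holds whenever $w_\eps$ is bounded in
$\mathrm L^1$, and so in particular for the $\mathrm L^2$ convergence used in
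\cite{Mie23}.

\begin{corollary}[Convergence of solutions]\label{co:sol}
Let $(U_\eps,w_\eps)$ solve \eqref{eq:RRE} with initial values in a compact
subset of $\R^n_{>0}\times\calW$. Then every sequence $\eps\to0$ has a
subsequence along which $U_\eps\to U$ locally uniformly on $[0,\infty[$. The
limit is positive and Lipschitz, and it solves
$\dot U\in\partial_\Xi\calR^*_\eff(U,-\rmD E(U))$ a.e.
\end{corollary}

\begin{remark}[Scope]
The effective equation is an inclusion. It is multivalued if several NESS or
periodic orbits have different mean velocities, and we do not claim uniqueness of
its solutions. We also do not determine the $\Gamma$-limit on curves that are not
absolutely continuous or that touch $\partial\R^n_{>0}$, nor along sequences in
which the fast species keep a macroscopic energy. By Lemma \ref{le:bounds}, none
of these cases occurs for the solutions in Corollary \ref{co:sol}.
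\end{remark}

\subsection{Basic estimates}

\begin{lemma}\label{le:basic}
(a) Let $U$ range over a compact subset of $\R^n_{>0}$ and $w$ over a bounded
set. Then $\calL(U',w;v)\leq(1+\omega)\calL(U,w;v)+\omega$ for all $v$, where
$\omega\to0$ as $|U'-U|\to0$.

(b) For each $U\in\R^n_{>0}$ there is $C$ such that every $w_0\in\calW$ can be
joined to $w^\circ$, in either direction, by a curve $(Z,w)$ in $\R^n\times\calW$
of duration at most $1$ with
$\int\big(\calL(U,w;Z',w')+|Z'|\big)\dd s\leq C(1+e(w_0))$.

(c) Every curve $u$ with $\mfD_\eps(u)<\infty$ is the uniform limit of curves
$u^\lambda$ in $\R^n_{>0}\times\calW$ with
$\limsup_{\lambda\to0}\mfD_\eps(u^\lambda)\leq\mfD_\eps(u)$.
\end{lemma}
\begin{proof}
For $0<\vartheta\leq1$ the power series gives
$\sfC^*(\vartheta z)\leq\vartheta^2\sfC^*(z)$. By duality,
\begin{equation}\label{eq:compare}
\sigma_r(u')\geq\vartheta\sigma_r(u)\ \text{ for all }r\quad\Longrightarrow\quad
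\olR(u';v)\leq\vartheta^{-1}\olR(u;v).
\end{equation}
Together with the continuity of $\calS$, this proves (a). Let $k$ be the largest
of the degrees $|\alpha^r|_1$ and $|\beta^r|_1$. For (c) take
$u^\lambda=(1-\lambda)u+\lambda(U_*,w^\circ)$ and apply \eqref{eq:compare} with
$\vartheta=(1-\lambda)^k$.

For (b) choose $j_r$ with $|j_r|\leq C(1+|w_0|)$ such that the fast part of
$\sum j_r\gamma_r$ is $w^\circ-w_0$. Move with the constant velocity
$\sum j_r\gamma_r/\tau$ for the time $\tau=(1+|w_0|)^{-k}$. The slope contributes
at most $C$. At the point $(1-s)w_0+sw^\circ$ we have $\sigma_r\geq s^k/C$. The
Legendre transform of $\sfC^*$ satisfies $\sfC(z)\leq2|z|\log(1+|z|)$. So $\olR$
contributes at most
\[
\sum_r2|j_r|\int_0^1\log\Big(1+\frac{C|j_r|}{\tau s^k}\Big)\dd s
\leq C(1+|w_0|)\log(2+|w_0|)\leq C(1+e(w_0)).
\]
The reversed curve has the same action.
\end{proof}

Part (a) is not uniform in $w$, so it does not suffice for the liminf estimate.
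Its substitute is the following result, which is proved in Section \ref{se:Freeze}.

\begin{proposition}[Freezing the slow variable]\label{pr:freeze}
For each $U_0\in\R^n_{>0}$ there exist $\delta_0,K>0$ with the following
property. Let $\eps>0$, and let $(U,w):[t_0,t_1]\to\R^n_{>0}\times\calW$ be
absolutely continuous. Put $D=\int_{t_0}^{t_1}\calL(U,w;\dot U,\eps\dot w)\dd t$
and assume
\[
\delta:=D+\sum_{i=0,1}\big(|U(t_i)-U_0|+\eps|w(t_i)|\big)\leq\delta_0 .
\]
Then there is an absolutely continuous curve $(Z,\tilde w)$ in $\R^n\times\calW$
with $Z(t_i)=U(t_i)-U_0$, $\tilde w(t_i)=w(t_i)$, and
\[
\int_{t_0}^{t_1}\calL(U_0,\tilde w;\dot Z,\eps\dot{\tilde w})\dd t\leq D+K\delta^2 .
\]
\end{proposition}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{th:main}]
\STEP{Step 1: The effective Lagrangian.} For fixed $U$, equation \eqref{eq:fast}
is a reversible mass-action system with stoichiometric subspace $G_\fast$. By
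\cite{Bor19}, every weakly reversible mass-action system has a steady state in
each positive stoichiometric class. So Theorem \ref{th:BER} gives the BER
structure, and the integrand $\calL_\eff(U,\cdot)$ of $\mfD_0$ is the Legendre
transform of $\scrB_\eff(U,\cdot)$. We claim that
\begin{equation}\label{eq:Leff}
\calL_\eff(U,V)=\inf\Big\{\sum_i\lambda_i\calA_i(U)\ \Big|\
\sum_i\lambda_iV_i=V,\ \sum_i\lambda_i=1,\ \lambda_i>0\Big\},
\end{equation}
where the infimum is over finite families of loops. Indeed, the right-hand side
is convex and nonnegative. It equals $+\infty$ outside $G_0$ and is at most
$\calL(U,w^\circ;V,0)$ on $G_0$. Hence it is lsc in $V$, and its Legendre
transform is $\scrB_\eff$.

By Lemma \ref{le:basic}(a), each finite $\calA_i$ is continuous, so
$\calL_\eff$ is upper semicontinuous in $U$. On $\R^n_{>0}\times G_0$ it is
locally bounded and convex in $V$, hence locally uniformly Lipschitz in $V$.
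Therefore it is jointly upper semicontinuous there.

\STEP{Step 2: Formula \eqref{eq:Mane}.} We use the standard argument, cf.\
\cite{CIPP98}. Let $\frakB(U,w;\Xi,\rmD\phi(w))\leq k$ a.e. By convexity in
$\zeta$, the mollifications of $\phi$ satisfy the same bound with $k+o(1)$ near
any given loop. Integrating \eqref{eq:FY} gives $\scrB_\eff(U,\Xi)\leq k$.

Conversely, let $k=\scrB_\eff(U,\Xi)<\infty$. Define $\phi(w)$ as the infimum of
$\int(\calL-\Xi\cdot Z'+k)\dd s$ over all curves from $w^\circ$ to $w$. This
integral is nonnegative on loops, so $\phi$ is finite by Lemma
\ref{le:basic}(b). For $(V,v)\in G$ and small $s>0$ we have
\[
\phi(w+sv)-\phi(w)\leq\int_0^s\big(\calL(U,w+s'v;V,v)-\Xi\cdot V+k\big)\dd s' .
\]
Hence $\phi$ is locally Lipschitz, and $\frakB(U,w;\Xi,\rmD\phi(w))\leq k$
wherever it is differentiable.

\STEP{Step 3: The liminf estimate.} We use the blow-up method \cite{FoM92}. By
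Lemma \ref{le:basic}(c) we may assume that all curves are positive. Choose a
subsequence that realizes the liminf, which we may assume to be finite. Passing
to a further subsequence, we have $(U_\eps,\eps e(w_\eps))\to(U,0)$ on a set $I$
of full measure, and the measures
$\nu_\eps=\calL(U_\eps,w_\eps;\dot U_\eps,\eps\dot w_\eps)\dd t$ converge
weakly$^*$ on $[0,T]$ to some $\nu$. Let $f$ be the density of the absolutely
continuous part of $\nu$.

Fix $t\in I$ with $t<T$ such that $\dot U(t)$ exists and
$\nu([t,t+s])/s\to f(t)<\infty$ as $s\downarrow0$. This holds for a.e.\ $t$. Put
$U_0=U(t)$, and let $s>0$ be small with $t+s\in I$. The quantity
$\delta=\delta_\eps$ of Proposition \ref{pr:freeze} on $[t,t+s]$ satisfies
$\limsup_\eps\delta_\eps\leq Cs$, so the proposition applies. We stretch both
time and $Z$ by the factor $1/\eps$, and we close the resulting curve via
$w^\circ$ using Lemma \ref{le:basic}(b). This gives a loop of duration
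$s/\eps+O(1)$. For every $\Xi$ with $\scrB_\eff(U_0,\Xi)<\infty$, definition
\eqref{eq:Beff} yields
\begin{align*}
\Xi\cdot\big(U_\eps(t+s)-U_\eps(t)\big)\leq{}&\nu_\eps([t,t+s])+K\delta_\eps^2
+s\,\scrB_\eff(U_0,\Xi)\\
&+C\eps\big(1+e(w_\eps(t))+e(w_\eps(t+s))\big).
\end{align*}
Let $\eps\to0$, divide by $s$, and let $s\to0$. We find
$f(t)\geq\Xi\cdot\dot U(t)-\scrB_\eff(U_0,\Xi)$. The supremum over $\Xi$ gives
$f(t)\geq\calL_\eff(U(t),\dot U(t))$, and (a) follows by integration.

\STEP{Step 4: Recovery of piecewise affine curves.} Let $\mfD^+(U)$ be the
infimum of $\limsup\mfD_\eps(U_\eps,w_\eps)$ over all families that converge as
in (b). By a diagonal argument the infimum is attained, and $\mfD^+$ is lsc under
uniform convergence. In view of (a), it suffices to show $\mfD^+\leq\mfD_0$. We
may assume $\mfD_0(U)<\infty$, so that $\dot U\in G_0$ a.e.

First let $U$ be affine with velocity $V$. Let $g$ be any continuous function
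with $g(t)>\calL_\eff(U(t),V)$ on $[0,T]$. By \eqref{eq:Leff} and compactness,
$[0,T]$ is covered by finitely many relatively open intervals, on each of which
one family of loops satisfies $\sum\lambda_iV_i=V$ and
$\sum\lambda_i\calA_i(U(t))<g(t)$. Take a fine partition subordinate to this
cover. On each of its intervals $J$ we run the $i$th loop periodically for the
time $\lambda_i|J|$, setting $w_\eps(t)=w_i(t/\eps)$ and
$\dot U_\eps(t)=Z_i'(t/\eps)$. We join consecutive loops by the curves of Lemma
\ref{le:basic}(b), which takes time and action $O(\eps)$.

Only finitely many loops occur, so $w_\eps$ is bounded. Let $\eps$ and then the
mesh size tend to $0$. Then $U_\eps\to U$ uniformly, and Lemma \ref{le:basic}(a)
gives $\mfD^+(U)\leq\int_0^Tg\dd t$. By upper semicontinuity, the infimum over $g$
is $\mfD_0(U)$. Piecewise affine curves are treated piece by piece.

\STEP{Step 5: Recovery of general curves.} If $U$ is Lipschitz, its piecewise
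affine interpolants $U^k$ have bounded velocities converging to $\dot U$ a.e.
Step 1 and Fatou's lemma give $\limsup\mfD_0(U^k)\leq\mfD_0(U)$, and hence
$\mfD^+(U)\leq\mfD_0(U)$.

For general $U$ we change time, as in \cite{AlS94}. Put
$\theta_k=\max\{1,|\dot U|/k\}$ and define $U^k$ by
$U^k(\int_0^t\theta_k)=U(t)$, restricted to $[0,T]$. The $U^k$ are Lipschitz and
converge uniformly to $U$. By convexity,
\[
\mfD_0(U^k)\leq\int_0^T\theta_k\,\calL_\eff(U,\dot U/\theta_k)\dd t
\leq\mfD_0(U)+\int_0^T(\theta_k-1)\,\calL_\eff(U,0)\dd t .
\]
The last integral tends to $0$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:sol}]
By Lemma \ref{le:bounds}, the solutions stay in a fixed compact subset of
$\R^d_{>0}$. Hence the $U_\eps$ are uniformly Lipschitz, and
$\eps e(w_\eps)\to0$ uniformly. Along a convergent subsequence, Theorem
\ref{th:main}(a) gives $E(U(T))+\mfD_0(U)\leq E(U(0))$ for all $T$. By the chain
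rule, the Fenchel--Young inequality for $\calR_\eff$ is then an equality a.e.,
which is the asserted inclusion.
\end{proof}

\section{Freezing the slow variable}\label{se:Freeze}

\subsection{A uniform flux estimate}

We use a family of polytopes $\calP(c)\subset\R^d$, $c\in\R^d_{\geq0}$, and the maps
\begin{equation}\label{eq:vrho}
v_\rho(c,Y)=\operatorname*{arg\,max}_{v\in\rho\calP(c)}
\Big(v\cdot Y-\frac12\sum_{i:\,c_i>0}\frac{v_i^2}{c_i}\Big),\qquad\rho>0,\ Y\in\R^d .
\end{equation}
The following result is proved in Appendix \ref{se:Poly}.

\begin{lemma}[Adapted polytopes]\label{le:poly}
There exist polytopes $\calP(c)\ni0$, positively $1$-homogeneous in $c$, and a
constant $C$ depending only on the vectors $\gamma_r$ such that:
\begin{itemize}
\item[(P1)] $|v_i|\leq Cc_i$ for all $v\in\calP(c)$, and $c\mapsto\calP(c)$ is
$C$-Lipschitz in the Hausdorff distance.
\item[(P2)] Let $c>0$, let $\nu$ be an outer normal of $\calP(c)$ at $v$, and let
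$\gamma\in\{\pm\gamma_r\}$. Then $\gamma\cdot\nu>0$ implies $\gamma\cdot(v/c)\geq1$.
\item[(P3)] $|v_\rho(c',Y')-v_\rho(c,Y)|\leq C\big(|c'(Y'-Y)|+\rho|c'-c|\big)$.
\item[(P4)] Let $c>0$ and $|\gamma_r\cdot Y|<\rho$ for all $r$ in a set $A$. Then
$\gamma_r\cdot(v_\rho(c,Y)/c)=\gamma_r\cdot Y$ for $r\in A$. Moreover,
$v_\rho(c,Y+z/c)=v_\rho(c,Y)+z$ for all small
$z\in\operatorname{span}\{\gamma_r\mid r\in A\}$.
\item[(P5)] For fixed $(c,Y)$, the vector $v_\rho(c,Y)/\rho$ is independent of
$\rho$ for small $\rho$. It does not depend on the components $Y_i$ with $c_i=0$.
\end{itemize}
\end{lemma}

We put $\tilde v_\rho=2v_\rho-v_{2\rho}$. This map satisfies (P3) and (P4) as
well, and $|\tilde v_\rho(c,Y)/c|\leq C\rho$. By (P5), it vanishes at any given
point once $\rho$ is small.

The next estimate concerns Hamilton's equations for $\frakB$. The action controls
the flux through a reaction only if the reaction is far from equilibrium or
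strongly forced. We show that along extremals it controls all fluxes, however
large the $\sigma_r$ are and however different the $c_i$ are.

\begin{proposition}[Flux estimate]\label{pr:flux}
There exist $\rho_0,C>0$, depending only on the vectors $\gamma_r$, with the
following property. Let $c>0$, $\mu$, and $\xi$ be $\mathrm C^1$ curves in $\R^d$
on $[t_0,t_1]$. Let $h$ and $\sigma_r\geq0$ be continuous, and assume
\begin{equation}\label{eq:Ham}
\dot c=c\,\dot\mu=\sum_rj_r\gamma_r,\qquad c\,\dot\xi=\sum_rk_r\gamma_r+h,
\end{equation}
where $j_r=\sigma_r(\sfC^*)'(\gamma_r\cdot\xi)$ and
$k_r=\sigma_r(\sfC^*)'(\gamma_r\cdot\mu)$. Put
\[
\Phi=\sum_r\big(|j_r|+|k_r|\big),\qquad
\ell=\sum_r\sigma_r\big(\sfC^*(\gamma_r\cdot\xi)+\sfC^*(\gamma_r\cdot\mu)\big).
\]
Then, for $0<\rho\leq\rho_0$,
\[
\int_{t_0}^{t_1}\Phi\dd t\leq C\int_{t_0}^{t_1}\Big(\frac\ell\rho+|h|\Big)\dd t
+C\sum_{i=0,1}\big|\tilde v_\rho(c(t_i),\mu(t_i))\big| .
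\]
\end{proposition}
\begin{proof}
Let $\rho\leq1$, let
$A(t)=\{r\mid|\gamma_r\cdot\mu|<\rho\text{ and }|\gamma_r\cdot\xi|<\rho\}$, and
put $\mathfrak e=\ell/\rho+|h|+\rho\Phi$. All implied constants depend only on
the $\gamma_r$. Since $(\sfC^*)'(z)/\sfC^*(z)=\frac12\coth(z/4)$, we have
\begin{equation}\label{eq:inactive}
\sum_{r\notin A}\big(|j_r|+|k_r|\big)\leq C\ell/\rho .
\end{equation}

\STEP{Step 1: Localization.} Define $x=\tilde v_\rho(c,\mu)/c$ and
$y=\tilde v_\rho(c,\xi)/c$. These curves are Lipschitz by (P3), and
$|x|+|y|\leq C\rho$. By (P4),
\begin{equation}\label{eq:xy}
\gamma_r\cdot x=\gamma_r\cdot\mu\quad\text{and}\quad
\gamma_r\cdot y=\gamma_r\cdot\xi\quad\text{for }r\in A .
\end{equation}
Fix $t$ and put $z=\sum_{r\in A(t)}k_r\gamma_r$. By \eqref{eq:Ham} and
\eqref{eq:inactive} we have $c\dot\xi=z+O(\mathfrak e)$, and also
$\rho|\dot c|=O(\mathfrak e)$. So (P3) and (P4) give, as $s\to0$,
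\begin{align*}
\tilde v_\rho(c(t+s),\xi(t+s))
&=\tilde v_\rho\big(c(t),\xi(t)+sz/c(t)\big)+O(|s|\mathfrak e)+o(s)\\
&=\tilde v_\rho(c(t),\xi(t))+sz+O(|s|\mathfrak e)+o(s).
\end{align*}
The same argument applies to $\mu$. Since
$|\dot c\,x|+|\dot c\,y|=O(\mathfrak e)$, we obtain for a.e.\ $t$
\begin{equation}\label{eq:xydot}
c\,\dot x=\sum_{r\in A}j_r\gamma_r+O(\mathfrak e),\qquad
c\,\dot y=\sum_{r\in A}k_r\gamma_r+O(\mathfrak e).
\end{equation}

\STEP{Step 2: Two Lyapunov functions.} Consider the Lipschitz functions
\[
\Psi_\pm(t)=\max_{v\in\calP(c(t))}v\cdot\big(y(t)\pm x(t)\big),
\]
and let $v_\pm$ be maximizers at time $t$. By (P1), for all $t'$,
\[
\Psi_\pm(t')\geq v_\pm\cdot(y\pm x)(t')-C\rho\,|c(t')-c(t)|,
\]
with equality at $t'=t$. Together with \eqref{eq:xydot} and $|v_\pm/c|\leq C$,
this gives for a.e.\ $t$
\[
\dot\Psi_\pm=v_\pm\cdot(\dot y\pm\dot x)+O(\mathfrak e)
=\sum_{r\in A}(k_r\pm j_r)\,\gamma_r\cdot(v_\pm/c)+O(\mathfrak e).
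\]
The function $(\sfC^*)'$ is odd and increasing. By \eqref{eq:xy}, for $r\in A$ a
nonzero number $k_r\pm j_r$ therefore has the sign of
$\pm\gamma_r\cdot(y\pm x)$. As $y\pm x$ is an outer normal at $v_\pm$, property
(P2) yields
\[
\pm\dot\Psi_\pm\geq\sum_{r\in A}|k_r\pm j_r|-C\mathfrak e .
\]
Adding the two inequalities and using \eqref{eq:inactive}, we find
$\dot\Psi_+-\dot\Psi_-\geq\Phi-C\mathfrak e$. For $\rho\leq\rho_0$ the term
$C\rho\Phi$ in $C\mathfrak e$ is at most $\Phi/2$. Finally, (P1) gives
\[
|\Psi_+-\Psi_-|\leq2\max_{v\in\calP(c)}|v\cdot x|\leq C|c\,x|=C|\tilde v_\rho(c,\mu)| .
\]
Integration over $[t_0,t_1]$ proves the claim.
\end{proof}

It is essential that the boundary terms involve only the state and not $\xi$.

\subsection{The homotopy}

\begin{proof}[Proof of Proposition \ref{pr:freeze}]
We interpolate between the original and the frozen problem by evaluating $\calL$
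at $u=(U_0+\theta Z,\tilde w)$ with $0<\theta\leq1$. We write
$q=(Z,\eps\tilde w)$.

\STEP{Step 1: A penalized problem.} To keep curves positive we use the barrier
\[
\Theta_\lambda(u)=\sum_{i=1}^d\big(\mathrm e^{\lambda/u_i}-1\big),\quad\text{for which}\quad
\Lambda:=\lambda\,\partial_\lambda\Theta_\lambda=\sum_{i=1}^d|u_i\,\partial_{u_i}\Theta_\lambda| .
\]
Choose $\lambda_0>0$ such that $\int\Theta_{\lambda_0}\dd t\leq\delta^2$ along
the given curve. Let $K_0\geq1$ be a constant to be fixed in Step 4, and assume
$K_0\delta\leq1$. For $0<\theta_0<1$ we minimize
\[
\mathcal J=\int_{t_0}^{t_1}\big(\calL(u;\dot q)+\Theta_\lambda(u)\big)\dd t
+K_0\delta^2\theta+\delta\log(\lambda_0/\lambda)
\]
over $\theta\in[\theta_0,1]$, $\lambda\in{]0,\lambda_0]}$, and all absolutely
continuous $q$ with $u>0$ and the prescribed end values. The given curve, with
$\theta=1$ and $\lambda=\lambda_0$, shows
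\begin{equation}\label{eq:Jbound}
\inf\mathcal J\leq D+(K_0+1)\delta^2\leq3\delta .
\end{equation}

On a sublevel set of $\mathcal J$, the parameter $\lambda$ is bounded away from
$0$. Moreover, $u$ is bounded, because
\[
\calL(u;\dot q)\geq|\mu\cdot\dot q|
=\Big|\frac{\mathrm d}{\mathrm dt}\Big(\frac1\theta E(U_0+\theta Z)+\eps e(\tilde w)\Big)\Big| .
\]
Hence the $\sigma_r$ are bounded. Let $b=\max_r|\gamma_r|_\infty$. Testing the
Legendre transform with $\pm\lambda/(bu_i)$ times the $i$th unit vector gives
\[
\calL+\Theta_\lambda\geq\frac{\lambda|\dot q_i|}{b\,u_i}
-4\,\mathrm e^{\lambda/(2u_i)}\sum_r\sigma_r+\mathrm e^{\lambda/u_i}-1
\geq\frac{\lambda|\dot q_i|}{b\,u_i}-C .
\]
So $\log u_i$ has bounded variation, and $u$ stays in a compact subset of
$\R^d_{>0}$. These bounds depend on $\eps$ and $\theta_0$, and we use them only
for existence. On such a compact set $\calL$ is continuous, and it is convex and
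superlinear in $\dot q\in G$. Tonelli's direct method provides a minimizer
$(\theta,\lambda,q)$. Since $\lambda$ may be decreased, we have
$\partial_\lambda\mathcal J\leq0$ at the minimizer. With \eqref{eq:Jbound} this gives
\begin{equation}\label{eq:LLambda}
\int_{t_0}^{t_1}\Lambda\dd t\leq\delta\quad\text{and}\quad
\int_{t_0}^{t_1}\calL(u;\dot q)\dd t\leq3\delta .
\end{equation}

\STEP{Step 2: Hamilton's equations.} Minimizers of autonomous problems with a
locally Lipschitz Lagrangian that is convex and superlinear in the velocity are
Lipschitz \cite{ClV85}. Our Lagrangian is smooth on $q(t_0)+G$, with a positive
definite Hessian in $\dot q\in G$. Hence $q$ is smooth and solves Hamilton's
equations for $H=\frakB(u;\xi)-\Theta_\lambda(u)$. The momentum is defined
modulo $G^\perp$, and we lift it to $\R^d$ by integrating
$\dot\xi=-\partial_qH$. Put
\[
c=(U_0/\theta+Z,\ \eps\tilde w).
\]
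Then $\dot c=\dot q$ and $c_i\partial_{q_i}=u_i\partial_{u_i}=\partial_{\mu_i}$.
Therefore \eqref{eq:Ham} holds with $\sigma_r=\sigma_r(u)$ and
\[
h_i=-\sum_r\frac{\alpha^r_i+\beta^r_i}2\,\sigma_r
\big(\sfC^*(\gamma_r\cdot\xi)-\sfC^*(\gamma_r\cdot\mu)\big)
+u_i\,\partial_{u_i}\Theta_\lambda .
\]
From $z(\sfC^*)'(z)\geq2\sfC^*(z)$ we get
$\olR(u;\dot q)=\xi\cdot\dot q-\olR^*(u;\xi)\geq\olR^*(u;\xi)$. Hence
$\ell\leq\calL$ and $|h|\leq C(\calL+\Lambda)$.

\STEP{Step 3: The flux bound.} By (P5) we can fix $\rho\leq\rho_0$, depending
only on $U_0$ and the network, such that $\tilde v_\rho((U_0,0),Y)=0$ whenever
the slow part of $Y$ is $\log(U_0/U_*)$. Let $c^0=(U_0/\theta,0)$, and let
$\mu^0$ be $\mu$ with its slow part replaced by $\log(U_0/U_*)$. By homogeneity,
$\tilde v_\rho(c^0,\mu^0)=0$. Assume $2\delta\leq\min_iU_{0,i}$. At the two end
points, (P3) gives
\[
|\tilde v_\rho(c,\mu)|\leq C\big(|c(\mu-\mu^0)|+|c-c^0|\big)
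\leq C\big(|Z|+\eps|\tilde w|\big)\leq C\delta .
\]
Now Proposition \ref{pr:flux} and \eqref{eq:LLambda} yield
\begin{equation}\label{eq:fluxbound}
\int_{t_0}^{t_1}\big(|\dot q|+|c\,\dot\xi|\big)\dd t+\max_{[t_0,t_1]}|q|\leq K_1\delta ,
\end{equation}
where $K_1$ depends only on $U_0$ and the network.

\STEP{Step 4: The minimizer has $\theta=\theta_0$.} Assume also
$2K_1\delta\leq\min_iU_{0,i}$, so that $u_i\geq U_{0,i}/2$ for $i\leq n$. We have
$u_i\partial_{u_i}(\calL+\Theta_\lambda)=c_i\dot\xi_i$. For fixed $q$ and
$\lambda$, estimate \eqref{eq:fluxbound} gives
\[
\big|\partial_\theta\mathcal J-K_0\delta^2\big|
=\Big|\int_{t_0}^{t_1}\sum_{i\leq n}\frac{Z_i}{u_i}\,c_i\dot\xi_i\dd t\Big|
\leq K_2\delta^2 ,
\]
where $K_2$ depends only on $U_0$ and the network. We fix $K_0=K_2+1$, and then
$\delta_0$ so that the three smallness conditions on $\delta$ hold. Then
$\partial_\theta\mathcal J>0$, which forces $\theta=\theta_0$.

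By \eqref{eq:fluxbound} we have $|Z|\leq K_1\delta$ and
$|\tilde w|\leq K_1\delta/\eps$, uniformly in $\theta_0$. Keeping $\eps$ fixed,
we take $\theta_0$ so small that, by Lemma \ref{le:basic}(a), replacing
$U_0+\theta_0Z$ by $U_0$ increases the action by at most $\delta^2$. Together
with \eqref{eq:Jbound}, this proves the claim with $K=K_0+2$.
\end{proof}

\section{Comparison with the saddle-point reduction}\label{se:Exa}

\subsection{Linear fast subsystems}

\begin{proposition}[Stationary loops suffice]\label{pr:linear}
If every complex contains at most one molecule of the fast species, then
$\scrB_\eff=\scrB_\red$.
\end{proposition}
\begin{proof}
A direct calculation gives
\[
\frakB(u;\eta-\mu)=2\sum_r\kappa_r\Big(\hat u^{\alpha^r}
\big(\mathrm e^{\gamma_r\cdot\eta/2}-1\big)
+\hat u^{\beta^r}\big(\mathrm e^{-\gamma_r\cdot\eta/2}-1\big)\Big),
\]
which is affine in $w$ by assumption. Hence
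$\calL(u;v)+\mu\cdot v=\sup_\eta(\eta\cdot v-\frakB(u;\eta-\mu))$ is jointly
convex in $(w,v)$. Along a loop, $\rmD e(w)\cdot w'$ integrates to $0$. Jensen's
inequality gives $\calA(U)\geq\calL(U,\bar w;V,0)$, where $\bar w$ is the mean of
$w$. So loops with constant $w$ suffice in \eqref{eq:Beff}.
\end{proof}

This covers the network $A+B\rightleftharpoons D$, $A+D\rightleftharpoons C$ with
fast species $D$. Hence the cosh-type structure for $2A+B\rightleftharpoons C$
computed in \cite[Sec.~4.2]{Mie23} is indeed the EDP-limit.

Even in this class the cosh form can be lost. Take a fast species $X$, a slow
species $P$, and the reactions $\emptyset\rightleftharpoons X$ and
$P+X\rightleftharpoons X$, with all $\kappa_r$ and $u_{*,i}$ equal to $1$. With
\begin{equation}\label{eq:beta}
\beta=\sqrt p\,\big(\sfC^*(\Xi_p)-\sfC^*(\log p)\big)
\end{equation}
we find
\[
\scrB_\eff(p,\Xi_p)=\sup_{x>0}\big(\beta x-2(\sqrt x-1)^2\big)=
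\begin{cases}2\beta/(2-\beta)&\text{for }\beta<2,\\ +\infty&\text{for }\beta\geq2.\end{cases}
\]
So $\calR^*_\eff(p,\cdot)$ has a bounded domain and is not a finite sum of cosh
terms, and $\calR_\eff(p,\cdot)$ grows only linearly.

\subsection{An oscillating fast subsystem}

We consider a reversible variant of the Brusselator \cite{PrL68} with slow
species $A,P$ and fast species $X,Y$. The reactions are
\[
\emptyset\rightleftharpoons2X,\qquad A+X\rightleftharpoons Y,\qquad
2X+Y\rightleftharpoons3X,\qquad P+X\rightleftharpoons X,
\]
with coefficients $1,1,3,1$ and $u_*=(1,1,1,1)$. Here $\calW=\R^2_{>0}$, and
\eqref{eq:RRE} reads
\begin{equation}\label{eq:Bruss}
\begin{aligned}
\dot a&=y-ax,&\qquad\eps\dot x&=2(1-x^2)+(y-ax)+3x^2(y-x),\\
\dot p&=x(1-p),&\eps\dot y&=-(y-ax)-3x^2(y-x).
\end{aligned}
\end{equation}
Since $\eps(\dot x+\dot y)=2(1-x^2)$, the only NESS is
$\bar w(a)=(1,(a+3)/4)$. The equation reduced via the NESS therefore contains
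$\dot p=1-p$.

\begin{theorem}[Failure of the reduction via NESS]\label{th:counter}
Let $U=(a,p)$ with $a>25$ and $p\neq1$.

(a) There are $\Xi$ arbitrarily close to $-\rmD E(U)$ with
$\scrB_\eff(U,\Xi)>\scrB_\red(U,\Xi)$.

(b) The function $\frakB(U,\cdot\,;-\rmD E(U),\cdot)$ has no null-saddle.

(c) Solve \eqref{eq:Bruss} with initial value $(U,w_0)$, where $w_0\in\calW$ and
$w_0\neq\bar w(a)$. For every sufficiently small $T>0$, no subsequence of
$p_\eps(T)$ converges to the value $1+(p-1)\mathrm e^{-T}$ given by the NESS.
\end{theorem}
\begin{proof}
The Jacobian of the fast system at $\bar w(a)$ has determinant $16$ and trace
$(a-25)/2$, so $\bar w(a)$ is a repeller. For $M>a$ the polygon
$\{x,y\geq0,\ y\leq M,\ x+y\leq M+1\}$ is forward invariant. Indeed, $y'<0$ on
the edge $y=M$, where $x\leq1$, and $(x+y)'\leq0$ on the slanted edge, where
$x\geq1$. Moreover, $x'>0$ for $x=0$, and $y'>0$ for $y=0<x$. By the
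Poincar\'e--Bendixson theorem there is a nonconstant periodic orbit in $\calW$.

If $x\equiv1$ along a solution, then $x+y$ is constant and the solution is the
NESS. So $x$ is not constant on the periodic orbit. Since $x^2$ has mean $1$, the
mean $\bar x$ of $x$ satisfies $\bar x<1$.

\STEP{Part (a).} Let $\Xi=(-\log a,\Xi_p)$, and let $\beta$ be as in
\eqref{eq:beta}. For $\zeta=-\rmD e(w)+(\log x)(1,1)$ the second and third
reactions do not contribute to $\frakB$. Hence
\[
\scrB_\red(U,\Xi)\leq\sup_{x>0}\big(\beta x-2(x-1)^2\big)\leq\beta+\beta^2/8 .
\]
Now follow the periodic orbit with $Z'=\rmD_\Xi\olR^*(U,w;\Xi,-\rmD e(w))$. The
fourth reaction does not change $w$, so \eqref{eq:FY} holds with equality for
$\zeta=-\rmD e(w)$, and its right-hand side is $\beta x$. Thus
$\scrB_\eff(U,\Xi)\geq\beta\bar x$. This exceeds $\beta+\beta^2/8$ for small
$\beta<0$. As $p\neq1$, such $\beta$ occur for $\Xi_p$ close to $-\log p$.

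\STEP{Part (b).} Here $\frakB$ is strictly convex in $\zeta$. So the first
inequality in \eqref{eq:Lyap} is strict unless $\rmD e(w)=-\bar\zeta$, which
holds for at most one $w$. This is impossible along a periodic orbit.

\STEP{Part (c).} By Lemma \ref{le:bounds} the solutions stay in a compact set, so
$\dot a_\eps$ is bounded. Choose a small ellipse around the repeller $\bar w(a)$
that does not contain $w_0$, and on whose boundary the fast vector field points
strictly outwards. For small $T$ and $t\leq T$, the field with parameter
$a_\eps(t)$ still points outwards, and $\bar w(a_\eps(t))$ stays in a fixed
compact subset of the interior. Hence $w_\eps$ does not enter the ellipse on
$[0,T]$.

We have $p_\eps(T)=1+(p-1)\exp(-\int_0^Tx_\eps\dd t)$. Suppose that
$\int_0^Tx_\eps\dd t\to T$ along a subsequence. Since
$2\int_0^T(1-x_\eps^2)\dd t=O(\eps)$, we obtain $\int_0^T(x_\eps-1)^2\dd t\to0$.
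So there are intervals of length $\eps$ on which the mean of $(x_\eps-1)^2$ tends
to $0$. After rescaling them to length $1$, a subsequence of $w_\eps$ converges
uniformly to a solution of the fast system with $x\equiv1$. This solution is a
NESS inside the ellipse, a contradiction.
\end{proof}

Part (b) also shows that a NESS need not give rise to a global null-saddle. The
corresponding statement in \cite[Sec.~1.4]{Mie23} thus needs additional hypotheses.

\appendix
\section{Polytopes adapted to a reaction network}\label{se:Poly}

\subsection{Two auxiliary results}

The first result is a quadratic analogue of \cite[Lem.~2.1]{OAI26a}. As there, no
regularity of the tolerance $\chi$ is required.

\begin{lemma}[Approximation with arbitrary tolerance]\label{le:approx}
Let $Q=[-1,1]^d$, and let $\chi:Q\to{]0,\infty[}$ be any function. There exist a
finite set $\Pi\subset Q$ and Lipschitz, positively $1$-homogeneous functions
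$a_p:\R^d_{\geq0}\to\R$, $p\in\Pi$, with the following property. For all $c>0$
and $y\in Q$, every $p\in\Pi$ minimizing
\[
N_p(c,y)=\sum_ic_i(y_i-p_i)^2+a_p(c)
\]
satisfies $|y-p|_\infty<\chi(p)$.
\end{lemma}
\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Let
$\Omega=\{c\geq0\mid|c|_\infty=1\}$. Fix $(\omega,x)\in\Omega\times Q$, and put
$J=\{i\mid\omega_i=0\}$, so that $|J|<d$. Apply the induction hypothesis to the
coordinates in $J$ with the tolerance $\chi(x_{J^c},\cdot)$. This gives finitely
many $p'$ and functions $N'_{p'}$. For some $A$ they satisfy
$|N'_{p'}(c_J,y_J)|\leq A|c_J|_\infty$ for all $y\in Q$. For $p=(x_{J^c},p')$ and
$\kappa>0$ define
\[
N^{\omega,x}_p(c,y)=\sum_{i\notin J}c_i(y_i-x_i)^2+N'_{p'}(c_J,y_J)
+(A+1)\big|c-|c|_\infty\omega\big|_\infty-\kappa|c|_\infty .
\]
This function has the required form. Suppose that $c\in\Omega$ and
$N^{\omega,x}_p(c,y)<0$. Since $|c_J|_\infty\leq|c-\omega|_\infty$, we get
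\[
\sum_{i\notin J}c_i(y_i-x_i)^2+|c-\omega|_\infty<\kappa .
\]
We fix $\kappa=\kappa(\omega,x)$ so small that this implies
$|y_i-x_i|<\min_{p'}\chi(x_{J^c},p')$ for all $i\notin J$. This is possible
because $\omega_i>0$ for these $i$.

We have $N^{\omega,x}_p(\omega,x)=-\kappa<0$. By compactness there are finitely
many $(\omega,x)$ such that the minimum of all associated functions is negative
on $\Omega\times Q$. We take the union of these families, using the smallest
$a_p$ if some $p$ occurs several times. Now let $c>0$, without loss of generality
$c\in\Omega$, and let $N^{\omega,x}_p$ be minimal at $(c,y)$. Its value is
negative, which gives the estimate for $i\notin J$. Moreover, $p'$ minimizes
$N'_{p'}(c_J,y_J)$, which gives the estimate for $i\in J$.
\end{proof}

\begin{lemma}[Weighted projections]\label{le:proj}
Let $\Pi\subset\R^d$ be finite. For $c>0$, $a\in\R^d$, and
$b\in\R^\Pi_{\geq0}$, let $\pi_c(a,b)$ be the projection of $a$ onto
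$\{v\mid p\cdot v\leq b_p\text{ for all }p\in\Pi\}$ in the norm
$(\sum v_i^2/c_i)^{1/2}$. Then $\pi_c$ is Lipschitz in the Euclidean norms, with a
constant that does not depend on $c$.
\end{lemma}
\begin{proof}
Put $W=\operatorname{diag}(c)$. By the optimality conditions and
Carath\'eodory's theorem, the convex domain of $\pi_c$ is covered by finitely
many closed polyhedra, on each of which
\[
\pi_c(a,b)=a-WA^\top(AWA^\top)^{-1}(Aa-b_I).
\]
Here the rows of $A$ form a linearly independent, possibly empty, set
$I\subset\Pi$. By the Cauchy--Binet formula, $WA^\top(AWA^\top)^{-1}$ is a convex
combination of the inverses of the invertible maximal square submatrices of $A$,
padded with zeros, see \cite{BeT90}. It is therefore bounded independently of
$c$, see also \cite{Ste89}. The claim follows by subdividing line segments.
\end{proof}

\subsection{Construction of the polytopes}

Let $\mathcal G$ consist of the vectors $\pm\gamma_r$ and of plus and minus the
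unit vectors. Following \cite{OAI26b}, we use the tolerance
\begin{equation}\label{eq:chi}
\chi(0)=1,\qquad
\chi(p)=\min\Big\{\frac{g\cdot p}{2|g|_1}\ \Big|\ g\in\mathcal G,\ g\cdot p>0\Big\}
\quad\text{for }p\neq0 .
\end{equation}
It has the property
\begin{equation}\label{eq:sign}
|y-p|_\infty<\chi(p),\quad g\in\mathcal G,\quad g\cdot p>0
\qquad\Longrightarrow\qquad g\cdot y>g\cdot p/2 .
\end{equation}

\begin{proof}[Proof of Lemma \ref{le:poly}]
Apply Lemma \ref{le:approx} with this $\chi$, and let $c>0$. At $y=0$ only $p=0$
can be a minimizer, so $0\in\Pi$. The inequality $N_0(c,y)\leq N_p(c,y)$ is
equivalent to
\[
p\cdot(c\,y)\leq b_p(c):=\tfrac12\Big(\sum_ic_ip_i^2+a_p(c)-a_0(c)\Big).
\]
Let $\mathcal Y(c)$ be the set of all $y\in\R^d$ that satisfy it for every
$p\in\Pi$. This set is convex and contains $0$. It does not meet $\partial Q$,
because $\chi(0)=1$. Hence $\mathcal Y(c)\subset Q$.

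The functions $b_p\geq0$ are Lipschitz and $1$-homogeneous on $\R^d_{\geq0}$. Let
$M$ be the largest of the numbers $2/(g\cdot p)$ with $g\in\mathcal G$,
$p\in\Pi$, and $g\cdot p>0$. For $c\geq0$ define
\[
\calP(c)=\{v\in\R^d\mid p\cdot v\leq Mb_p(c)\text{ for all }p\in\Pi\}.
\]

\STEP{(P1).} The Lipschitz property follows from Lemma \ref{le:proj}. The bound
$|v_i|\leq Mc_i$ holds for $c>0$ because $\mathcal Y(c)\subset Q$, and it extends
to $c\geq0$ by continuity. In particular, the maximizer in \eqref{eq:vrho} is
unique and depends continuously on $c\geq0$ and $Y$.

\STEP{(P2).} The normal $\nu$ is a nonnegative combination of those $p$ whose
constraint is active at $v$. So one of them has $\gamma\cdot p>0$. This $p$
minimizes $N_p$ at $y=v/(Mc)$, and \eqref{eq:sign} gives $\gamma\cdot y\geq1/M$.

\STEP{(P3).} By continuity we may assume $c,c'>0$. Let $v=v_\rho(c,Y)$. It is
characterized by the fact that $Y-v/c$ is an outer normal of $\rho\calP(c)$ at
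$v$. Hence
\[
v=\pi_{c'}\big(v+c'(Y-v/c),\,\rho Mb(c)\big),\qquad
v_\rho(c',Y')=\pi_{c'}\big(c'Y',\,\rho Mb(c')\big).
\]
The first arguments differ by $c'(Y'-Y)+(c'-c)v/c$, and
$|v/c|_\infty\leq M\rho$. Lemma \ref{le:proj} gives the claim.

\STEP{(P4).} Let $r\in A$ and $\gamma=\pm\gamma_r$. If $\gamma\cdot(Y-v/c)>0$,
then (P2) gives $\gamma\cdot(v/c)\geq\rho$, and thus $\gamma\cdot Y>\rho$, a
contradiction. So $\gamma_r\cdot(v/c)=\gamma_r\cdot Y\in{]{-}\rho,\rho[}$. By
(P2) again, $\gamma_r$ is orthogonal to all constraints active at $v$. For small
$z$ in the span of these $\gamma_r$, the point $v+z$ therefore lies in
$\rho\calP(c)$ and has the same active constraints. Hence
$(Y+z/c)-(v+z)/c=Y-v/c$ is an outer normal at $v+z$.

\STEP{(P5).} The vector $v_\rho/\rho$ maximizes
$v\cdot Y-\frac\rho2\sum v_i^2/c_i$ over $\calP(c)$. On this polytope,
$v\cdot Y$ decreases at least linearly with the distance from the face $F$ of its
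maximizers, whereas the quadratic term is $O(\rho)$-Lipschitz. For small $\rho$,
the maximizer is thus the point of $F$ that minimizes $\sum v_i^2/c_i$. The last
assertion holds because $v_i=0$ on $\calP(c)$ if $c_i=0$.
\end{proof}

\subsection{Uniform bounds for solutions}

The next lemma is used only in Corollary \ref{co:sol} and Theorem
\ref{th:counter}(c). It adapts the trapping argument of \cite{OAI26a,OAI26b} to
two time scales. We quote the following result from \cite[Cor.~2.2]{OAI26b}, see
also \cite[Prop.~3.5]{LNWH26}.

\emph{For any $\chi:[-1,1]^k\to{]0,\infty[}$ there are finitely many labels
$(p,b)$, with $p\in[-1,1]^k$ and a function $b$ of $h$, such that the following
holds for all small $h>0$. If $y\in[-1,1]^k$ and a label minimizes
$p\cdot x+b(h)$ at $x=(h^{y_1},\dots,h^{y_k})$, then $|y-p|_\infty<\chi(p)$.}

\begin{lemma}[Uniform bounds]\label{le:bounds}
For each compact $\mathcal K\subset\R^d_{>0}$ there exist $\eps_0>0$ and a
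compact $\mathcal K'\subset\R^d_{>0}$ such that, for $\eps<\eps_0$, all solutions
of \eqref{eq:RRE} starting in $\mathcal K$ stay in $\mathcal K'$ for all $t\geq0$.
\end{lemma}
\begin{proof}
Let $\chi$ be as in \eqref{eq:chi}. For each $p'\in[-1,1]^n$ choose labels
$(p'',b'')$ in $\R^m$ for the tolerance $\chi(p',\cdot)$. Then choose labels
$(p',b')$ in $\R^n$ for the tolerance $\min_{p''}\chi(p',p'')$. This gives
finitely many pairs with slopes $p=(p',p'')$, and we set
\[
F(u)=\min\big\{p'\cdot U+b'(h)+\eps\,(p''\cdot w+b''(h))\big\}.
\]
Let $h$ be small and fixed, and let $\eps<\eps_0(h)$. Then every pair that is
minimal at a point $u=h^y$ of the box $\mathcal K'=[h,1/h]^d$ satisfies
$|y-p|_\infty<\chi(p)$. For $p''$ this is immediate. For $p'$ it follows by
compactness, since a pair that is minimal at a convergent sequence of points as
$\eps\to0$ has a minimal slow label in the limit.

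By \eqref{eq:sign} there is $\eta>0$, independent of $h$, such that
$g\cdot p>0$ implies $g\cdot y\geq\eta$ for every $g\in\mathcal G$ and every
minimal pair. For small $h$ this has two consequences. First, only pairs with
$p=0$ are minimal on $\mathcal K$. Second, if $\gamma_r\cdot p\neq0$, then
$\hat u^{\alpha^r}-\hat u^{\beta^r}$ has the sign of $\gamma_r\cdot p$. Hence
$p\cdot(\dot U,\eps\dot w)\geq0$ for every minimal pair, and $F(u(t))$ is
nondecreasing while $u(t)\in\mathcal K'$. A constant pair that is minimal at
$t=0$ therefore stays minimal. This gives $|y|_\infty<\chi(0)=1$, so the solution
never reaches $\partial\mathcal K'$.
\end{proof}

\end{document}
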